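# Analyticity of Manhattan hypersurfaces and growth indicators without Markov codings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim–Oh–Zimmer and Reyes–Wang proved that the Manhattan hypersurface of a relatively Anosov group is $C^1$. We prove that it is real analytic, and that it varies analytically under deformations that conjugate the peripheral subgroups. For Zariski dense groups it is positively curved, and the growth indicator is analytic and strongly concave in the interior of the limit cone. The local statements hold for transverse groups with a critical gap at infinity. They also hold for Zariski dense groups that need not be transverse, under a gap condition on indecomposable elements.

## 1. Introduction

### 1.1. Setting

Let $G$ be a connected semisimple real algebraic group, with Cartan projection $\mu:G\to\mathfrak a^+$ and simple roots $\Delta$. Fix a nonempty $\theta\subset\Delta$. Let $\kappa=\pi_\theta\circ\mu:G\to\mathfrak a_\theta$ be the partial Cartan projection, and put
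$$|g|=\|\kappa(g)\|,\qquad \mathfrak m(g)=\min_{\alpha\in\theta}\alpha(\mu(g)).$$

A subgroup $\Gamma<G$ is *$\theta$-discrete* if every set $\{\gamma\in\Gamma:|\gamma|\le T\}$ is finite. For $\theta$ invariant under the opposition involution, $\Gamma$ is *$\theta$-transverse* if every set $\{\gamma\in\Gamma:\mathfrak m(\gamma)\le T\}$ is finite and distinct points of the limit set in $G/P_\theta$ are transverse. We always assume that this limit set is infinite.

A transverse group is *relatively $\theta$-Anosov* if it acts on its limit set as a geometrically finite convergence group. As in [CZZ2], we require the group and its peripheral subgroups to be finitely generated.

Let $\mathcal L\subset\mathfrak a_\theta$ be the limit cone, that is, the asymptotic cone of $\kappa(\Gamma)$. We call $\phi\in\mathfrak a_\theta^*$ *positive* if $\phi>0$ on $\mathcal L\smallsetminus\{0\}$. Set
$$\mathcal P(\phi)=\sum_{\gamma\in\Gamma}e^{-\phi(\kappa(\gamma))},\qquad \delta^\phi=\inf\{s>0:\mathcal P(s\phi)<\infty\},\qquad \mathcal M=\{\phi:\delta^\phi=1\}.$$
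The set $\mathcal M$ is the *Manhattan hypersurface*. The exponent $\delta^\phi(E)$ of a subset $E\subset\Gamma$ is defined in the same way. The *growth indicator* is
$$\psi(v)=\|v\|\inf_{\mathcal C\ni v}\limsup_{T\to\infty}\frac1T\log\#\{\gamma:\kappa(\gamma)\in\mathcal C,\ |\gamma|\le T\},$$
where $\mathcal C$ ranges over open cones. For positive $\phi$ one has [Q1, KOW]
$$\delta^\phi=\max\{\psi(v):v\in\mathcal L,\ \phi(v)=1\}.\tag{1.1}$$

A form $\phi$ is *tangent* to $\psi$ at $v\ne0$ if $\phi\ge\psi$ and $\phi(v)=\psi(v)$. We call $\psi$ *strongly concave* at $v$ if its Hessian at $v$ is negative semidefinite with kernel exactly $\mathbb Rv$. A hypersurface is *positively curved* if its second fundamental form is definite.

### 1.2. Previously known results

For Anosov groups, $\mathcal M$ and $\psi|_{\operatorname{int}\mathcal L}$ are analytic, by work of Quint, Sambarino and Potrie–Sambarino [Q2, Sam, PS]. Critical exponents vary analytically with the representation [BCLS], and the Poincaré series continues meromorphically [GLW].

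For representations of cusped Fuchsian groups, countable Markov codings are available. They give analyticity for boundary-preserving pairs of Fuchsian representations [Kao] and for cusped Hitchin representations [BCKM]. Kim–Oh–Pan [KOP] develop the spectral theory for further representations of Fuchsian groups.

For general groups the best results are the following.

* If $\Gamma$ is relatively Anosov, then $\mathcal M$ is $C^1$, by Kim–Oh–Zimmer [KOZ, Theorem 1.4] and independently Reyes–Wang [RW]. Both deduce strict concavity of $\psi$ in the Zariski dense case. Strict convexity of $\mathcal M$ in that case is due to Canary–Zhang–Zimmer [CZZ2].
* If $\Gamma$ is transverse, then $\mathcal M$ is $C^1$ near each positive $\phi\in\mathcal M$ that has a critical gap at infinity in the sense of Wen [We]. It is strictly convex there if $\Gamma$ is Zariski dense [KOZ, Theorem 1.6].

To my knowledge, even $C^2$ regularity was not known in either setting.

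### 1.3. New results

**Theorem 1.** *Let $\Gamma$ be relatively $\theta$-Anosov. Then $\phi\mapsto\delta^\phi$ is real analytic wherever it is finite, and $\mathcal M$ is a closed real analytic hypersurface.*

*Suppose also that $\operatorname{int}\mathcal L\neq\emptyset$, which holds if $\Gamma$ is Zariski dense. Then $\mathcal M$ is positively curved, and $\psi$ is real analytic and strongly concave on $\operatorname{int}\mathcal L$. The map $v\mapsto d\psi_v$ induces an analytic diffeomorphism from the space of rays in $\operatorname{int}\mathcal L$ onto $\mathcal M$.*

This follows from a local theorem that does not require transversality.

**Definition.** An element $\gamma\in\Gamma$ is *$(R,L)$-decomposable* if $\gamma=\eta\zeta$ with $\eta,\zeta\in\Gamma$ and
$$\mathfrak m(\eta)\ge L,\qquad \mathfrak m(\zeta)\ge L,\qquad \|\kappa(\eta)+\kappa(\zeta)-\kappa(\gamma)\|\le R.$$
Let $I(R,L)$ be the set of all other elements of $\Gamma$. A form $\phi\in\mathcal M$ has a *renewal gap* if there is $R>0$ such that for every $L>0$ there is $\varepsilon>0$ with
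$$\sum_{\gamma\in I(R,L)}e^{-\phi(\kappa(\gamma))+\varepsilon|\gamma|}<\infty.\tag{1.2}$$

**Theorem 2.** *Let $\Gamma$ be either $\theta$-transverse, or $\theta$-discrete and Zariski dense. Suppose that $\phi_0\in\mathcal M$ has a renewal gap.*

1. *The form $\phi_0$ is positive. Near $\phi_0$, the function $\delta^\phi$ is real analytic and $\mathcal M$ is a real analytic hypersurface.*
2. *For some neighbourhood $W'$ of $\phi_0$, the series $\mathcal P$ continues meromorphically to $W'+i\mathfrak a_\theta^*$. Near $\phi_0$, the function $(1-\delta^\phi)\mathcal P(\phi)$ extends holomorphically without zeros.*
3. *If $\operatorname{int}\mathcal L\ne\emptyset$, then $\mathcal M$ is positively curved near $\phi_0$, and $\phi_0$ is tangent to $\psi$ along exactly one ray. On an open cone containing this ray, $\psi$ is real analytic and strongly concave.*

Some hypothesis on $\phi_0$ is needed: for a higher rank lattice, $\psi$ is linear on $\mathfrak a^+$ [Q1] and $\mathcal M$ has a corner.

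**Theorem 3.** *A form $\phi\in\mathcal M$ has a renewal gap in each of the following cases:*

* *(a) $\Gamma$ is $\theta$-transverse, and $\phi$ is positive and has a critical gap at infinity;*
* *(b) $\Gamma$ is relatively $\theta$-Anosov.*

Thus, under exactly the hypotheses of [KOZ, Theorem 1.6], "$C^1$" improves to "real analytic" and "strictly convex" improves to "positively curved". Section 7 gives non-transverse groups to which Theorem 2 applies.

**Theorem 4.** *Let $\Gamma$ be relatively $\theta$-Anosov. Let $\rho_u:\Gamma\to G$ be a real analytic family of representations, defined for $u$ near $0\in\mathbb R^k$, with $\rho_0$ the inclusion. Suppose that on each peripheral subgroup $H$, the map $\rho_u$ is conjugation by some $c_H(u)\in G$ depending analytically on $u$. Then $(u,\phi)\mapsto\delta^\phi(\rho_u)$ is real analytic near $(0,\phi_0)$ for every positive $\phi_0$.*

Here $\delta^\phi(\rho_u)$ is the critical exponent of $\sum_{\gamma\in\Gamma}e^{-s\phi(\kappa(\rho_u\gamma))}$.

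### 1.4. Method and credits

A Markov coding factors each group element uniquely into simple pieces. We instead average over many factorizations, using a Lipschitz partition of unity on a compactification of the orbit. This gives an exact formula for $\mathcal P$ in terms of the resolvent of a transfer operator. The freedom in the partition of unity lets us make the operator irreducible by construction.

Several ideas are borrowed. Expressing Poincaré series through transfer operators goes back to Lalley [La], and operator renewal equations to Sarig [Sar]. Decomposition into indecomposable pieces with a growth gap is the mechanism of Ornstein–Zernike theory [CIV]. Our gap condition is modelled on [PSc, We]. Lemma 2.3 is a variant of an argument of Abels–Margulis–Soifer [AMS].

## 2. Linear algebra

In Sections 2–4, $\Gamma$ is as in Theorem 2.

For $\alpha\in\theta$, let $\tau_\alpha:G\to\mathrm{SL}(V_\alpha)$ be the Tits representation. It is irreducible and proximal, and its highest weight $\chi_\alpha$ is a positive multiple of the fundamental weight. Write $g_\alpha=\tau_\alpha(g)$. For suitable Euclidean structures, the singular values satisfy
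$$\log\|g_\alpha\|=\chi_\alpha(\kappa(g)),\qquad s_2(g_\alpha)/s_1(g_\alpha)=e^{-\alpha(\mu(g))};$$
see [BQ, Chapter 6]. We use the $\chi_\alpha$ as coordinates on $\mathfrak a_\theta$, with the sup norm. Since $\det g_\alpha=1$,
$$\chi_\alpha(\kappa(g))\ge\mathfrak m(g)/2.\tag{2.1}$$
Put $\hat g_\alpha=g_\alpha/\|g_\alpha\|$ and $D=2\max_\alpha\dim V_\alpha$.

Let $Y$ be the compact space of tuples $x=(x_\alpha)_{\alpha\in\theta}$ of positive semidefinite symmetric operators of operator norm one. Give it the metric $d(x,x')=\max_\alpha\|x_\alpha-x'_\alpha\|\le1$ and the base point $o=(\mathrm{Id})_\alpha$. Define an action and an $\mathfrak a_\theta$-valued cocycle by
$$(gx)_\alpha=\frac{g_\alpha x_\alpha g_\alpha^T}{\|g_\alpha x_\alpha g_\alpha^T\|},\qquad \chi_\alpha(B(g,x))=\tfrac12\log\|g_\alpha x_\alpha g_\alpha^T\|.$$
Then $B(gh,x)=B(g,hx)+B(h,x)$ and $B(g,o)=\kappa(g)$. Put
$$n_\alpha(g,x)=\|\hat g_\alpha x_\alpha\hat g_\alpha^T\|,\qquad N(g,x)=\min_\alpha n_\alpha(g,x)=e^{-2\|\kappa(g)-B(g,x)\|}.$$
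These functions are $1$-Lipschitz in $x$, take values in $[e^{-D|g|},1]$, and equal $1$ at $o$. The identity $n_\alpha(gh,x)\,n_\alpha(g,ho)=n_\alpha(g,hx)\,n_\alpha(h,x)$ gives
$$N(gh,x)\ge N(g,hx)N(h,x),\qquad N(h,x)\ge N(gh,x)N(g,ho).\tag{2.2}$$

**Lemma 2.1.** *Each $g\in G$ is $2e^{D|g|}$-Lipschitz on $Y$. For $0<t\le1$, it is $24t^{-2}e^{-\mathfrak m(g)}$-Lipschitz on $\{N(g,\cdot)\ge t\}$.*

*Proof.* We omit $\alpha$. The map $A\mapsto A/\|A\|$ is $2/t$-Lipschitz on $\{\|A\|\ge t\}$. This proves the first claim, and also the second when $\varrho:=e^{-\mathfrak m(g)}>t/4$.

Suppose $\varrho\le t/4$. Write $\hat g=\mathbf e\mathbf f^T+E$, where $\mathbf e,\mathbf f$ are top singular vectors and $\|E\|\le\varrho$. Then
$$\hat gx\hat g^T=l(x)\,\mathbf e\mathbf e^T+\mathcal E(x),$$
where $l(x)=\mathbf f^Tx\mathbf f$ and $\mathcal E$ is linear of norm at most $2\varrho$. If $N(g,x)\ge t$, then $l(x)\ge t/2$. On this set, the map $x\mapsto\mathbf e\mathbf e^T+\mathcal E(x)/l(x)$ has Lipschitz constant at most $4\varrho/t+8\varrho/t^2\le12\varrho/t^2$. Its values have norm at least $1$, because $\mathbf e^T\mathcal E(x)\mathbf e=0$. Normalizing gives the claim. ∎

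Let $X$ be the closure of $\Gamma o$ in $Y$. Let $\Lambda\subset X$ be the compact invariant set of points all of whose coordinates have rank one. If $\gamma_no\to x$, then $x\in\Lambda$ exactly when $\mathfrak m(\gamma_n)\to\infty$. Hence
$$d(\gamma o,\Lambda)\to0\quad\text{as }\mathfrak m(\gamma)\to\infty.\tag{2.3}$$
The usual embedding $G/P_\theta\to\prod\mathbb P(V_\alpha)$ identifies the limit set with $\Lambda$, and the partial Iwasawa cocycle with $B$.

If $\Gamma$ is Zariski dense, the asymptotic cone of $\mu(\Gamma)$ has nonempty interior in $\mathfrak a$, by Benoist [Be]. In particular $\Lambda\ne\emptyset$.

**Lemma 2.2.** *Let $\Gamma$ be transverse. Suppose that $g_n\in\Gamma$, $g_n^{-1}o\to\xi\in\Lambda$, and $x_n\to x\in X\smallsetminus\{\xi\}$. Then $\liminf N(g_n,x_n)>0$.*

*Proof.* We may pass to a subsequence with Cartan decompositions $g_n=k_na_nl_n$ such that $k_n$ converges and $l_n\to l$. Then $\xi=l^{-1}w_0P_\theta$, where $w_0$ is the longest Weyl element. Let $v_\alpha$ be a unit highest weight vector and put $\mathbf f_\alpha=l_\alpha^{-1}v_\alpha$. We have $n_\alpha(g_n,x_n)\to\mathbf f_\alpha^Tx_\alpha\mathbf f_\alpha$.

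If $x\in\Gamma o$, then $x_\alpha$ is definite and the limit is positive. Otherwise $x\in\Lambda$ is transverse to $\xi$, so $x=l^{-1}\bar nP_\theta$ with $\bar n$ in the opposite unipotent radical. The limit is again positive, because $\langle\bar n_\alpha v_\alpha,v_\alpha\rangle=1$. ∎

**Lemma 2.3.** *There is $t_0>0$ such that the following hold for every $x\in X$.*

* *(a) If $g_n\in\Gamma$ and $\mathfrak m(g_n)\to\infty$, then for some $\eta\in\Gamma$ we have $N(g_n\eta,x)\ge t_0$ along a subsequence.*
* *(b) For every $L$, the closure of $\{\gamma x:\gamma\in\Gamma,\ \mathfrak m(\gamma)\ge L,\ N(\gamma,x)\ge t_0\}$ contains $\Lambda$.*

*Proof.* Let $\mathcal Z$ be the compact set of tuples of rank one operators in the closure of $\{(\hat g_\alpha)_\alpha:g\in\Gamma\}$. We claim that for each $(A,x)\in\mathcal Z\times X$, some $\eta\in\Gamma$ satisfies $A_\alpha(\eta x)_\alpha A_\alpha^T\ne0$ for all $\alpha$.

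Each of these conditions defines a Zariski open subset of $G$, which is nonempty by irreducibility. This proves the claim for Zariski dense $\Gamma$. For transverse $\Gamma$ it follows from Lemma 2.2, since $\Gamma$ fixes no point of $\Lambda$.

By compactness, there are $t_1>0$ and a finite set $E\subset\Gamma$ such that we can always take $\eta\in E$, with all these operators of norm greater than $t_1$. Given $(g_n)$, we therefore find $\eta\in E$ with $N(g_n,\eta x)\ge t_1$ along a subsequence. By (2.2), (a) holds with $t_0=t_1\min_{\eta\in E}e^{-D|\eta|}$.

For (b), let $y\in\Lambda$ and choose $g_no\to y$. Along the subsequence above, $\mathfrak m(g_n\eta)\to\infty$, and $d(g_n\eta x,g_no)\to0$ by Lemma 2.1. ∎

## 3. An exact renewal identity

Let $\phi_0$ have a renewal gap with constant $R$. Put $t=\frac13\min(e^{-2R},t_0)$. By Lemma 2.1 and (2.3), we can choose $L\ge2-\log t$ so large that every element $\gamma$ of
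$$S=\{\gamma\in\Gamma:\mathfrak m(\gamma)\ge L\}$$
has the following two properties.

* **(C1)** $\gamma$ is $t$-Lipschitz on $\{N(\gamma,\cdot)\ge t^2\}$.
* **(C2)** $d(\gamma x,\Lambda)\le t/4$ whenever $N(\gamma,x)\ge t$.

Any larger $L$ also works. Write $I=I(R,L)$.

We record two consequences. First,
$$d(\gamma x,\Lambda)\le\tfrac12d(x,\Lambda)\qquad\text{if }\gamma\in S,\ N(\gamma,x)\ge t.\tag{3.1}$$
If $d(x,\Lambda)\ge t/2$, this follows from (C2). Otherwise apply (C1) to $x$ and a nearest point of $\Lambda$, at which $N(\gamma,\cdot)\ge t/2\ge t^2$.

Second, suppose $N(\eta,\zeta o)\ge t$. Then each coordinate of $\kappa(\eta\zeta)-\kappa(\eta)-\kappa(\zeta)$ is at least $\frac12\log t$. By (2.1),
$$|\eta\zeta|\ge|\zeta|+1\ \text{ if }\eta\in S,\qquad |\eta\zeta|\ge|\eta|+1\ \text{ if }\zeta\in S.\tag{3.2}$$

Enumerate $S=\{\gamma_1,\gamma_2,\dots\}$ with $|\gamma_j|$ nondecreasing. Let $\vartheta$ be the continuous function equal to $0$ on $[0,t]$, equal to $1$ on $[2t,1]$, and affine in between. Define functions on $X$ by
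$$a_j(y)=\vartheta\big(N(\gamma_j,\gamma_j^{-1}y)\big),\qquad b_j=\max_{i\le j}a_i-\max_{i<j}a_i,$$
where the empty maximum is $0$. Thus $0\le b_j\le a_j$. Informally, $a_j(y)$ measures whether $\gamma_j$ is a prefix of $y$, and the $b_j$ select the shortest prefix.

To get irreducibility, we also give every prefix a small weight. Put $\epsilon_j=2^{-j-1}e^{-|\gamma_j|^2}$ and
$$A=\sum_j\epsilon_ja_j,\qquad p_j=\epsilon_ja_j+(1-A)b_j,\qquad q=(1-A)\big(1-\sup_ja_j\big).$$
These functions are nonnegative, and
$$q+\sum_jp_j=1.\tag{3.3}$$

**Lemma 3.1.**

* *(a) $p_j(\gamma_jx)>0$ if and only if $N(\gamma_j,x)>t$.*
* *(b) If $\gamma_j\notin I$, then $b_j\equiv0$.*
* *(c) If $g\in\Gamma\smallsetminus I$, then $q(go)=0$. Also $q(o)=1$.*

*Proof.* Part (a) is immediate.

Let $\gamma=\eta\zeta$ be an $(R,L)$-decomposition, with $\eta=\gamma_i$. Then $N(\eta,\zeta o)\ge e^{-2R}\ge3t$. Suppose $N(\gamma,x)\ge t$. By (2.2) we have $N(\zeta,x)\ge3t^2$, so (C1) gives $d(\zeta x,\zeta o)\le t$. Hence $N(\eta,\zeta x)\ge2t$, which means
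$$a_i(\gamma x)=1.$$

Taking $x=o$ gives $q(\gamma o)=0$. If $\gamma=\gamma_j$, then $i<j$ by (3.2), and we have shown that $a_i=1$ wherever $a_j>0$. So $b_j\equiv0$.

Finally, $a_j(o)>0$ would give $|\gamma_j\gamma_j^{-1}|\ge1$ by (3.2), which is false. So $q(o)=1$. ∎

For $z\in\mathfrak a_\theta^*\otimes\mathbb C$, define the transfer operator
$$\mathcal T_zF(x)=\sum_jw_j^z(x)F(\gamma_jx),\qquad w_j^z(x)=p_j(\gamma_jx)\,e^{-z(B(\gamma_j,x))}.$$

**Proposition 3.2.** *For real $\phi$, the following identity holds in $[0,\infty]$:*
$$\mathcal P(\phi)=\sum_{g\in I}q(go)\,e^{-\phi(\kappa(g))}\sum_{n\ge0}(\mathcal T_\phi^n1)(go).\tag{3.4}$$
*It also holds for complex $z$ with $\mathcal P(\operatorname{Re}z)<\infty$.*

*Proof.* Fix $\gamma\in\Gamma$. Apply (3.3) at $\gamma o$, then at each $\gamma_j^{-1}\gamma o$ with $p_j(\gamma o)>0$, and so on. By (3.2), each step lowers $|\cdot|$ by at least $1$, so the process stops. We obtain
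$$1=\sum_{n\ge0}\ \sum_{\gamma=\gamma_{j_1}\cdots\gamma_{j_n}g}q(go)\prod_{i=1}^np_{j_i}(\gamma_{j_i}\cdots\gamma_{j_n}go).\tag{3.5}$$
Only $g\in I$ contribute. In each term, the cocycle identity gives
$$\kappa(\gamma)=\kappa(g)+\sum_{i=1}^nB(\gamma_{j_i},\gamma_{j_{i+1}}\cdots\gamma_{j_n}go).$$
Multiply (3.5) by $e^{-\phi(\kappa(\gamma))}$ and sum over $\gamma$. The complex case follows by absolute convergence. ∎

## 4. Proof of Theorem 2

### 4.1. Quasi-compactness

Take $\varepsilon$ as in (1.2) for $\phi_0$ and our $L$. Let $W\subset\mathfrak a_\theta^*$ be the open ball of radius $\varepsilon/2$ about $\phi_0$ in the dual norm. Choose $\beta\in(0,1)$ with $2D\beta\le\varepsilon/2$.

We work in the complex Hölder space $C^\beta(X)$, with norm $\|F\|_\beta=\|F\|_\infty+\|\mathsf DF\|_\infty$, where
$$\mathsf DF(x)=\sup_{x'\ne x}\frac{|F(x)-F(x')|}{d(x,x')^\beta}.$$

Let $X_j=\{x\in X:N(\gamma_j,x)\ge t\}$. The weight $w_j^z$ vanishes outside $X_j$. On $X_j$, the map $\gamma_j$ is $\frac12$-Lipschitz, and $B(\gamma_j,\cdot)-\kappa(\gamma_j)$ is bounded and Lipschitz uniformly in $j$.

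By Lemma 2.1, $A$ is Lipschitz, and $a_1,\dots,a_j$ are all $Ce^{D|\gamma_j|}$-Lipschitz. So $p_j\circ\gamma_j$ is $Ce^{2D|\gamma_j|}$-Lipschitz. It takes values in $[0,1]$, hence $\|p_j\circ\gamma_j\|_\beta\le Ce^{2D\beta|\gamma_j|}$. If $\gamma_j\notin I$, then $p_j\circ\gamma_j=\epsilon_j\vartheta(N(\gamma_j,\cdot))$, which has norm at most $C\epsilon_j$.

Consequently, locally uniformly for $\operatorname{Re}z\in W$,
$$\|w_j^z\|_\beta\le\begin{cases}Ce^{-\phi_0(\kappa(\gamma_j))+\varepsilon|\gamma_j|}&\text{if }\gamma_j\in I,\\ C\epsilon_je^{C|\gamma_j|}&\text{if }\gamma_j\notin I.\end{cases}\tag{4.1}$$
These bounds are summable in $j$.

For $x,x'\in X$, the difference $|w_j^z(x)F(\gamma_jx)-w_j^z(x')F(\gamma_jx')|$ is at most
$$|w_j^z(x)-w_j^z(x')|\,\|F\|_\infty+\mathbf 1_{\{x,x'\in X_j\}}\,|w_j^z(x)|\,|F(\gamma_jx)-F(\gamma_jx')|.$$
So the $j$-th summand of $\mathcal T_z$ has operator norm $O(\|w_j^z\|_\beta)$. Therefore $z\mapsto\mathcal T_z$ is a holomorphic family of bounded operators on $C^\beta(X)$ for $\operatorname{Re}z\in W$. The same estimate gives the pointwise inequality
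$$\mathsf D(\mathcal T_zF)\le C_z\|F\|_\infty+2^{-\beta}\,\mathcal T_{\operatorname{Re}z}(\mathsf DF).\tag{4.2}$$

For $\phi\in W$, put $r(\phi)=\lim_n\|\mathcal T_\phi^n1\|_\infty^{1/n}$. It is positive, since $\mathcal T_\phi1>0$ on $X$ by Lemmas 2.3(b) and 3.1(a). The function $f=\log r$ is convex, by Hölder's inequality.

Iterating (4.2) gives
$$\|\mathcal T_z^nF\|_\beta\le2^{-n\beta}\|\mathcal T^n_{\operatorname{Re}z}1\|_\infty\|F\|_\beta+C_{n,z}\|F\|_\infty.$$
The unit ball of $C^\beta(X)$ is precompact in the sup norm. By Hennion's theorem [He], the essential spectral radius of $\mathcal T_z$ is therefore at most $2^{-\beta}r(\operatorname{Re}z)$. Every eigenvalue has modulus at most $r(\operatorname{Re}z)$, since $|\mathcal T_zF|\le\mathcal T_{\operatorname{Re}z}|F|$. For real $\phi$, the spectral radius is thus exactly $r(\phi)$.

### 4.2. The spectral gap

**Proposition 4.1.** *Let $\phi\in W$, $\mathcal T=\mathcal T_\phi$ and $r=r(\phi)$. Then $r$ is an algebraically simple eigenvalue of $\mathcal T$, and the rest of the spectrum lies in a disc of smaller radius. The functions $r^{-n}\mathcal T^n1$ converge in $C^\beta(X)$ to a strictly positive function $h$. There is a probability measure $\nu$ with support $\Lambda$ such that $\mathcal T^*\nu=r\nu$.*

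*Proof.* Lemmas 2.3(b) and 3.1(a) show that
$$\overline{\{\gamma_jx:w_j^\phi(x)>0\}}\supset\Lambda\qquad\text{for every }x\in X.\tag{4.3}$$
Apply the Schauder–Tychonoff theorem to $\nu\mapsto\mathcal T^*\nu/\nu(\mathcal T1)$ on probability measures on $\Lambda$. This gives $\nu$ with $\mathcal T^*\nu=r'\nu$ and $0<r'\le r$. By (4.3), $\nu$ has support $\Lambda$.

By §4.1, there is an eigenvalue of modulus $r$. Let $\mathcal TF=\lambda F$ with $|\lambda|=r$ and $F\neq0$.

Suppose $F$ vanished on $\Lambda$. Then $|F|\le Cd(\cdot,\Lambda)^\beta$, and (3.1) gives $r^n|F|\le C2^{-n\beta}\mathcal T^n1$ for all $n$. This forces $F=0$, a contradiction. Hence $\nu(|F|)>0$.

Integrating $r|F|=|\mathcal TF|\le\mathcal T|F|$ against $\nu$ now shows that $r'=r$ and that $|\mathcal TF|=\mathcal T|F|$ on $\Lambda$. Fix $x\in\Lambda$. By the equality case of the triangle inequality, the numbers $F(\gamma_jx)$ with $w_j^\phi(x)>0$ lie on a single closed ray from $0$ in $\mathbb C$. By (4.3), so does all of $F(\Lambda)$. Therefore
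$$\nu(F)\ne0.$$

Since $\lambda\nu(F)=\nu(\mathcal TF)=r\nu(F)$, we get $\lambda=r$. The eigenspace is one-dimensional because $\nu$ is injective on it. There is no Jordan block, because $F=(\mathcal T-r)F'$ would give $\nu(F)=0$.

Quasi-compactness now gives the spectral gap and the convergence $r^{-n}\mathcal T^n1\to h$. We have $h\ge0$ and $\nu(h)=1$. By (4.3), $h=r^{-1}\mathcal Th>0$ on $X$. ∎

By analytic perturbation theory [Ka, Chapter VII], $r(\phi)$ and $h$ depend real analytically on $\phi\in W$. They extend holomorphically to nearby complex parameters.

### 4.3. Parts 1 and 2

For $\operatorname{Re}z\in W$, put
$$\ell_z(F)=\sum_{g\in I}q(go)e^{-z(\kappa(g))}F(go).$$
By (1.2), this is a holomorphic family of bounded functionals. For real $z$ it is a finite positive measure, which is nonzero since $q(o)=1$. So (3.4) and Proposition 4.1 give
$$\mathcal P(\phi)<\infty\iff r(\phi)<1\qquad(\phi\in W).\tag{4.4}$$

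If $\mathcal P(s\phi)<\infty$ for some $s>0$, the same holds for all larger $s$. Since $\delta^{\phi_0}=1$, it follows that $f(s\phi_0)<0$ for $s$ slightly above $1$, and $f(s\phi_0)\ge0$ for $s$ slightly below $1$. Hence $f(\phi_0)=0$, and convexity gives
$$df_{\phi_0}(\phi_0)<0.\tag{4.5}$$

By the implicit function theorem, for $\phi$ near $\phi_0$ the equation $f(s\phi)=0$ has a unique solution $s$ near $1$, which is analytic in $\phi$. By (4.4), this solution is $\delta^\phi$. Near $\phi_0$, the set $\mathcal M$ is therefore the regular level set $\{f=0\}$.

Finiteness of $\delta^\phi$ forces $\phi\ge0$ on $\mathcal L$. This holds on a neighbourhood of $\phi_0$, so $\phi_0$ is positive. Part 1 follows.

Choose a ball $W'\subset W$ about $\phi_0$ on which $2^{-\beta}r<1$. On $W'+i\mathfrak a_\theta^*$, the operators $1-\mathcal T_z$ form a holomorphic Fredholm family. Where $r(\operatorname{Re}z)<1$ they are invertible, and (3.4) reads
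$$\mathcal P(z)=\ell_z\big((1-\mathcal T_z)^{-1}1\big).$$
The analytic Fredholm theorem gives the meromorphic continuation.

Near $\phi_0$, the resolvent is $\Pi_z/(1-r(z))$ plus a holomorphic term, where $\Pi_z$ is the leading spectral projection. So $(1-r(z))\mathcal P(z)$ is holomorphic there, with value $\ell_{\phi_0}(h)>0$ at $\phi_0$. The functions $1-r(z)$ and $1-\delta^z$ vanish to first order on the same hypersurface, so their ratio is holomorphic without zeros. This proves part 2.

### 4.4. Curvature

Assume $\operatorname{int}\mathcal L\ne\emptyset$. We show that the Hessian of $f$ is positive definite on $W$. This implies that $\mathcal M=\{f=0\}$ is positively curved near $\phi_0$.

Fix $\phi\in W$ and $\omega\in\mathfrak a_\theta^*$. Let $r_s$ and $h_s$ be the data of Proposition 4.1 for $\phi+s\omega$, and let $\nu$ be the measure for $\phi$. On $\mathbb N\times\Lambda$, define
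$$dm(j,x)=r_0^{-1}w_j^\phi(x)h_0(\gamma_jx)\,d\nu(x),$$
$$k_s(j,x)=-s\,\omega(B(\gamma_j,x))+\log h_s(\gamma_jx)-\log h_s(x)-\log r_s.$$
The images of $m$ under $(j,x)\mapsto x$ and $(j,x)\mapsto\gamma_jx$ both equal the probability measure $h_0\nu$. The eigenvalue equation for $h_s$ gives $\int e^{k_s-k_0}\,dm=1$.

Differentiate this identity twice at $s=0$. This is allowed because $W$ is open, so $|\gamma_j|$ has an exponential moment under $m$ by (4.1). We get $\int(\ddot k_0+\dot k_0^2)\,dm=0$. The two $\log h_s$ terms cancel in $\int\ddot k_0\,dm$, so
$$\operatorname{Hess}f_\phi(\omega,\omega)=\int\dot k_0^{\,2}\,dm.$$

Suppose this vanishes. By continuity and the full support of $\nu$, we have $\dot k_0(j,x)=0$ whenever $x\in\Lambda$ and $N(\gamma_j,x)>t$. Hence $\omega(B(\gamma_j,x))$ is uniformly bounded over such pairs, and so is $\omega(\kappa(\gamma_j))$.

By Lemma 2.3(a), every sequence $g_n\in\Gamma$ with $\mathfrak m(g_n)\to\infty$ then has a subsequence on which $\omega(\kappa(g_n))$ is bounded. So $\omega$ vanishes on all limits of $t_n\kappa(g_n)$ with $t_n\to0^+$ and $\mathfrak m(g_n)\to\infty$.

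For transverse $\Gamma$, these limits fill $\mathcal L$. For Zariski dense $\Gamma$, they contain the projection of the interior of the asymptotic cone of $\mu(\Gamma)$. In both cases they span $\mathfrak a_\theta$, so $\omega=0$.

### 4.5. The growth indicator

Let $U$ be a small neighbourhood of $\phi_0$ in $\mathcal M$. By (1.1), each $\phi\in U$ is tangent to $\psi$ at some $v\ne0$.

For any such $v$, the function $\phi'\mapsto\phi'(v)$ on $U$ is at least $\psi(v)$, with equality at $\phi$. So $v$ annihilates $T_\phi\mathcal M$, and is a multiple of $\nabla f(\phi):=df_\phi\in\mathfrak a_\theta$. The multiple is negative, by (4.5) and because $\phi(v)>0$. Thus the tangent ray is unique, and
$$\psi(v)=\phi(v)\qquad\text{for }v=\Psi(a,\phi):=-a\nabla f(\phi),\quad a>0,\ \phi\in U.$$

A tangent vector $(\dot a,\dot\phi)$ has image $\dot v=-\dot a\nabla f-a\operatorname{Hess}f(\dot\phi,\cdot)$ under $d\Psi$. Since $\dot\phi(\nabla f)=0$,
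$$\dot\phi(\dot v)=-a\operatorname{Hess}f(\dot\phi,\dot\phi).\tag{4.6}$$
So $\dot v=0$ forces $\dot\phi=0$, and then $\dot a=0$. Hence $\Psi$ is a local analytic diffeomorphism, and $\psi$ is analytic on its image, which is an open cone.

Differentiating $\psi(v)=\phi(v)$ and using $\dot\phi(v)=0$ gives $d\psi_v=\phi$. Therefore $\operatorname{Hess}\psi_v(\dot v,\dot v)=\dot\phi(\dot v)$. By (4.6), this is negative unless $\dot\phi=0$, that is, unless $\dot v\in\mathbb Rv$. This completes the proof of Theorem 2. ∎

## 5. Proofs of Theorems 3 and 1

If $\phi$ is positive, then $\phi(\kappa(\gamma))\ge c|\gamma|-C$ for some $c>0$. In that case (1.2) follows from $\delta^\phi(I(R,L))<1$. Multiplying a set on either side by a fixed element changes $\kappa$ by a bounded amount, and so does not change its exponent.

**Lemma 5.1.** *Suppose that $\theta$ is symmetric and that $F_L=\{\gamma\in\Gamma:\mathfrak m(\gamma)<L\}$ is finite, where $L>0$. Let $\Gamma$ act by homeomorphisms on a Hausdorff space, and let $K$ be a compact subset. Suppose that for each $\gamma$ there is a path $c_\gamma$ from $K$ to $\gamma K$ such that*
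$$c_\gamma\text{ meets }\eta K\ \Longrightarrow\ \|\kappa(\eta)+\kappa(\eta^{-1}\gamma)-\kappa(\gamma)\|\le R.\tag{5.1}$$
*Then for each $\gamma\in I(R,L)$ there are $f_1,f_2\in F_L$ and a possibly degenerate subpath of $c_\gamma$ from $f_1K$ to $\gamma f_2K$ that meets $\Gamma K$ only at its endpoints.*

*Proof.* The set $F_L$ is symmetric and contains the identity. If $c_\gamma$ meets $\eta K$, then $\eta\in F_L\cup\gamma F_L$, since $\gamma$ is not decomposable. Start the subpath at the last time $c_\gamma$ lies in $F_LK$. End it at the first time, from then on, that it lies in $\gamma F_LK$. ∎

**Proof of Theorem 3(a).** We recall the definitions from [We] and [KOZ, §4]. The group $\Gamma$ acts properly on the flow space $\mathcal G$ of a projectively visible model, commuting with the flow $(\mathsf g_s)$. Each $v\in\mathcal G$ has a forward endpoint $v^+\in\Lambda$, which is flow invariant and equivariant. There is a compact set $K_0$ such that, for every $\gamma$, some forward orbit segment joins $K_0$ to $\gamma K_0$.

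For compact $K$, let $\Gamma_K$ be the set of $\gamma$ for which some forward orbit segment from $K$ to $\gamma K$ meets $\Gamma K$ only inside $K\cup\gamma K$. A *critical gap at infinity* means that $\delta^\phi(\Gamma_K)<\delta^\phi=1$ for some compact $K\supset K_0$. Fix such a $K$.

By [CZZ1, Lemma 7.3], as applied in the proof of [KOZ, Proposition 5.1], there is $C_K$ such that
$$\|B(\gamma^{-1},v^+)+\kappa(\gamma)\|\le C_K\qquad\text{if }v\in K,\ T\ge0,\ \mathsf g_Tv\in\gamma K.$$

Let $c_\gamma$ be a forward orbit segment from some $v\in K$ to $\gamma K$. Suppose it meets $\eta K$, and put $\zeta=\eta^{-1}\gamma$. The estimate applies to each of the three terms in
$$B(\gamma^{-1},v^+)=B(\zeta^{-1},\eta^{-1}v^+)+B(\eta^{-1},v^+).$$
So (5.1) holds with $R=3C_K$. By Lemma 5.1, $I(R,L)\subset F_L\Gamma_KF_L$ for every $L$. Hence $\delta^\phi(I(R,L))<1$. ∎

**Proof of Theorem 3(b).** We use two known facts.

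* **(F1)** The exponent $\delta^\phi$ is finite if and only if $\phi$ is positive. In that case $\delta^\phi(H)<\delta^\phi$ for every peripheral subgroup $H$. See [CZZ2, Theorem 1.3, the paragraph after it, and §1.2].
* **(F2)** The group $\Gamma$ acts properly and isometrically on a proper geodesic Gromov hyperbolic space $Z$, with $\partial Z$ equivariantly homeomorphic to $\Lambda$. There is an invariant, locally finite family of disjoint open horoballs, whose stabilizers are the peripheral subgroups and whose complement is cocompact. See [Bo, GM].

Fix $z_0\in Z$ and a closed ball $K$ about $z_0$ such that $\Gamma K$ contains the complement of the horoballs. Let $c_\gamma$ be a geodesic from $z_0$ to $\gamma z_0$.

We claim that (5.1) holds for some $R$. Otherwise there are $\eta_n,\zeta_n$ such that a geodesic from $\eta_n^{-1}z_0$ to $\zeta_nz_0$ meets $K$, while $N(\eta_n,\zeta_no)\to0$. Since $N(\eta,\zeta o)\ge e^{-D\min(|\eta|,|\zeta|)}$, both sequences leave every finite set. Along a subsequence, $\eta_n^{-1}z_0$ and $\zeta_nz_0$ converge to distinct points of $\partial Z$.

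For a sequence $g_n$, the limit of $g_nz_0$ in $\partial Z$ is its attracting point for the convergence action. By Lemmas 2.1 and 2.2, the same is true of the limit of $g_no$ in $\Lambda$. So $\eta_n^{-1}o$ and $\zeta_no$ converge to distinct points of $\Lambda$. This contradicts Lemma 2.2 and proves the claim.

Now let $\gamma\in I(R,L)$, apply Lemma 5.1, and put $\gamma'=f_1^{-1}\gamma f_2$. If the subpath is a point, then $K\cap\gamma'K\neq\emptyset$, which leaves finitely many choices for $\gamma'$. Otherwise the interior of the subpath lies in a single horoball. Only finitely many horoballs have closure meeting $K$, and $\gamma'$ maps one of them to one of them. Thus
$$I(R,L)\text{ lies in finitely many sets }gHg',\text{ with }H\text{ peripheral or trivial.}\tag{5.2}$$
By (F1), $\phi$ is positive and $\delta^\phi(I(R,L))<1$. ∎

**Proof of Theorem 1.** The group $\Gamma$ contains a nonabelian free group, so $\delta^\phi>0$ for every $\phi$. Also $\delta^{a\phi}=\delta^\phi/a$ for $a>0$. Theorems 2 and 3(b) therefore give the analyticity of $\delta^\phi$ and of $\mathcal M$, and the curvature statement.

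To see that $\mathcal M$ is closed, let $\phi_n\in\mathcal M$ converge to $\phi$. There are $\phi_n$-Patterson–Sullivan measures of dimension $1$ on $\Lambda$ [CZZ1, Proposition 3.2]. A weak limit is a $\phi$-Patterson–Sullivan measure of dimension $1$. The dimension of such a measure is at least $\delta^\phi$ [CZZ1, §8]. So $\delta^\phi$ is finite, and $\delta^\phi=1$ by continuity.

Let $v\in\operatorname{int}\mathcal L$. The function $\phi\mapsto\phi(v)$ is nonnegative and proper on the dual cone of $\mathcal L$, which contains $\mathcal M$. It therefore attains a minimum on $\mathcal M$, at some $\phi$. Then $v$ annihilates $T_\phi\mathcal M$ and $\phi(v)>0$. By §4.5, $v$ lies on the tangent ray of $\phi$, so $\psi$ is analytic and strongly concave near $v$.

By §4.5 again, the map sending $\phi\in\mathcal M$ to its tangent ray is a local analytic diffeomorphism into the rays of $\operatorname{int}\mathcal L$, with left inverse $v\mapsto d\psi_v$. We have just shown that it is onto. ∎

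## 6. Proof of Theorem 4

We keep the factorization weights of $\rho_0$ and record the deformation in an extra, contracted variable.

Normalize $\phi_0\in\mathcal M$ and use the construction of Section 3. Step 2 imposes one more lower bound on $L$, depending only on $t$, $\phi_0$ and $G$; we assume it from the start. We omit the index $\alpha$ and write $g_u=\tau_\alpha(\rho_u(g))$. Transposes are complex linear.

Since $\Gamma$ is finitely generated, all the maps $u\mapsto g_u$ extend to bounded holomorphic maps on one complex ball about $0$. By (5.2) and the hypothesis on peripheral subgroups, $\|g_u\|\le C\|g_0\|$ on a smaller ball, uniformly for $g\in I$. Cauchy's estimate gives
$$g_u/\|g_0\|=\hat g+O(|u|)\qquad\text{uniformly for }g\in I.\tag{6.1}$$

**Step 1: truncation.** Replace $\epsilon_j$ by $0$ for $j>j_0$. Proposition 3.2 and the estimates (4.1) and (4.2) remain valid.

As $j_0\to\infty$, the change in $A$ tends to zero in Lipschitz norm, and the change in $\mathcal T_{\phi_0}$ tends to zero in operator norm. Fix $j_0$ large. For $\phi$ near $\phi_0$, the new operator still has a simple dominant positive eigenvalue, whose spectral projection sends $1$ to a strictly positive function. So the argument of §4.3 applies to it.

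From now on $\mathcal T$, $r$, $h$, $p_j$ and $q$ denote the truncated objects. We have $r(\phi_0)=1$, inequality (4.5), and $\sup_n\|\mathcal T_{\phi_0}^n1\|_\infty<\infty$. Discard the indices with $p_j\equiv0$. All but finitely many of the remaining $\gamma_j$ lie in $I$, so (6.1) holds uniformly for all of them.

**Step 2: the extended operator.** Let $\mathbb D$ be the ball $\max_\alpha\|y_\alpha\|<r_*$ in the space of tuples of complex symmetric operators of trace zero. For $g=\gamma_j$, $x\in X_j$ and $y\in\mathbb D$, define in each coordinate
$$J=\frac{\operatorname{tr}\big(g_u(x+y)g_u^T\big)}{\operatorname{tr}(g_0xg_0^T)},\qquad \Theta=\frac{g_u(x+y)g_u^T}{J\,\|g_0xg_0^T\|}-gx.$$
Then $\operatorname{tr}\Theta=0$. At $u=0$, $y=0$ we have $J=1$ and $\Theta=0$. Both $J$ and $\Theta$ are fixed expressions in $\hat g$, $g_u/\|g_0\|$, $x$ and $y$, and $\operatorname{tr}(\hat gx\hat g^T)\ge\|\hat gx\hat g^T\|\ge t$. For $z=\sum z_\alpha\chi_\alpha$, write $J^{-z/2}=\prod_\alpha J_\alpha^{-z_\alpha/2}$.

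Choose $r_*$, depending only on $t$, $\phi_0$ and $G$, so that at $u=0$ we have $|J_\alpha-1|\le\frac14$ and $|J^{-\phi_0/2}|\le2$.

At $u=0$, the expression for $\Theta$ vanishes identically when $\hat g$ is replaced by a rank one operator. Since $\hat g$ is within $e^{-L}$ of such an operator, $\|\Theta\|\le C(t)e^{-L}$. We take $L$ so large that $\|\Theta\|\le r_*/4$ at $u=0$.

By (6.1), for small complex $u$ we then have $|J_\alpha-1|\le\frac12$ and $\|\Theta\|\le r_*/2$, uniformly in $j,x,y$. The functions $J$ and $\Theta$ are holomorphic in $(u,y)$ and uniformly Lipschitz in $x\in X_j$.

Let $\mathcal A$ be the Banach space of bounded holomorphic functions on $\mathbb D$. Define $\mathcal K_j(x):\mathcal A\to\mathcal A$ by $\varphi\mapsto J^{-z/2}\cdot(\varphi\circ\Theta)$. These operators are uniformly bounded. By Cauchy's estimates on the ball of radius $r_*/2$, they are uniformly Lipschitz in $x\in X_j$. As in §4.1,
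$$\widetilde{\mathcal T}_{u,z}F(x)=\sum_jw_j^z(x)\,\mathcal K_j(x)F(\gamma_jx)$$
defines a bounded family of operators on $C^\beta(X,\mathcal A)$, for $(u,z)$ near $(0,\phi_0)$. Each value $\widetilde{\mathcal T}_{u,z}F(x)(y)$ is holomorphic in $(u,z)$. By Cauchy's formula, the family is holomorphic in operator norm.

**Step 3: the spectrum at $(0,\phi_0)$.** Evaluation at $y=0$ is a surjection $C^\beta(X,\mathcal A)\to C^\beta(X)$. It intertwines $\widetilde{\mathcal T}=\widetilde{\mathcal T}_{0,\phi_0}$ with $\mathcal T=\mathcal T_{\phi_0}$.

By the Schwarz lemma, $\mathcal K_j(x)$ has norm at most $2\cdot\frac14=\frac12$ on functions vanishing at $0$. So for $F$ in the kernel of evaluation, the proof of (4.2) gives
$$\|\widetilde{\mathcal T}F(\cdot)\|_{\mathcal A}\le\tfrac12\mathcal T\big(\|F(\cdot)\|_{\mathcal A}\big),\qquad \mathsf D(\widetilde{\mathcal T}F)\le C\|F\|_\infty+\tfrac12\mathcal T(\mathsf DF).$$
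Since $\|\mathcal T^n1\|_\infty$ is bounded, iteration gives $\|\widetilde{\mathcal T}^n\|\le C(n+1)2^{-n}$ on the kernel.

Hence, outside the closed disc of radius $\frac12$, the spectrum of $\widetilde{\mathcal T}$ is contained in that of $\mathcal T$. The spectral projection at $1$ vanishes on the kernel and induces the rank one projection of $\mathcal T$ on the quotient. So $1$ is a simple dominant eigenvalue of $\widetilde{\mathcal T}$.

Perturbation theory gives a holomorphic eigenvalue $\lambda(u,z)$ and holomorphically varying functions $\tilde h_{u,z}$ with
$$\lambda(u,z)^{-n}\,\widetilde{\mathcal T}_{u,z}^n1\to\tilde h_{u,z}.$$
The intertwining holds for all $z$ when $u=0$, so $\lambda(0,\phi)=r(\phi)$ and $\tilde h_{0,\phi_0}(x)(0)=h(x)$. Thus $\operatorname{Re}\tilde h_{u,z}(x)(y)$ has a positive lower bound for $x\in X$ and $(u,z,y)$ near $(0,\phi_0,0)$.

**Step 4: the Poincaré series of $\rho_u$.** Let $u$ and $\phi$ be real. For $g\in\Gamma$, define $\sigma(g)$ and a traceless $y(g)$, in each coordinate, by
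$$\sigma(g)=\frac{\operatorname{tr}(g_ug_u^T)}{\operatorname{tr}(g_0g_0^T)},\qquad \frac{g_ug_u^T}{\|g_0\|^2}=\sigma(g)\big(go+y(g)\big).$$
The Hilbert–Schmidt and operator norms are comparable, so $e^{-\phi(\kappa(\rho_ug))}$ is comparable to $e^{-\phi(\kappa(g))}\sigma(g)^{-\phi/2}$, uniformly in $g$. By (6.1), $\sigma(g)=1+O(|u|)$ and $y(g)=O(|u|)$ uniformly for $g\in I$.

If $go\in X_j$ and $y(g)\in\mathbb D$, direct substitution gives
$$\sigma(\gamma_jg)=J\,\sigma(g),\qquad y(\gamma_jg)=\Theta\in\mathbb D,$$
where $J$ and $\Theta$ are evaluated at $(go,y(g))$. So (3.5) yields
$$\sum_{\gamma\in\Gamma}e^{-\phi(\kappa(\gamma))}\sigma(\gamma)^{-\phi/2}=\sum_{g\in I}q(go)\,e^{-\phi(\kappa(g))}\sigma(g)^{-\phi/2}\sum_{n\ge0}\big(\widetilde{\mathcal T}^n_{u,\phi}1\big)(go)\big(y(g)\big).$$

All terms are nonnegative. By Step 3, $\lambda(u,\phi)$ is therefore real and positive. By Step 3 and (1.2), the Poincaré series of $\rho_u$ converges exactly when $\lambda(u,\phi)<1$.

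By (4.5), $\partial_s\lambda(0,s\phi_0)<0$ at $s=1$. So $\delta^\phi(\rho_u)$ is the unique solution $s$ near $1$ of $\lambda(u,s\phi)=1$. It is analytic in $(u,\phi)$ by the implicit function theorem. ∎

## 7. Two examples

### 7.1. Non-transverse groups with a renewal gap

Let $\rho_1,\rho_2$ be discrete faithful representations of a finitely generated nonabelian free group $\mathbb F$ into $\mathrm{SL}_2(\mathbb R)$. Suppose that $\rho_1$ is convex cocompact and that $\rho_2$ has parabolic elements. Take $\Gamma=(\rho_1,\rho_2)(\mathbb F)$ and $\theta=\Delta$.

The group $\Gamma$ is Zariski dense by Goursat's lemma. It is not transverse: if $\rho_2(a)$ is parabolic, the limit points of $a^n$ and $a^{-n}$ are distinct but have the same second coordinate.

Nevertheless, every positive $\phi\in\mathcal M$ has a renewal gap. To see this, repeat the proof of Theorem 3(b), with $Z$ the convex hull of the limit set of $\rho_2$. Condition (5.1) clearly holds in the second factor.

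Suppose it failed in the first factor. Since $\rho_1$ is convex cocompact, the sequences $\eta_n^{-1}$ and $\zeta_n$ would have a common limit in $\partial\mathbb F$, along a subsequence. By Floyd's theorem [Fl], the orbit map of $\rho_2$ extends continuously to $\partial\mathbb F$. The two sequences would then have a common limit in $\partial Z$, which is impossible because the geodesics joining them meet $K$.

So (5.2) holds, with $H$ ranging over the cusp subgroups of $\rho_2$. These are cyclic and hyperbolic under $\rho_1$, so $\delta^\phi(H)=0$ for positive $\phi$. By Theorem 2, $\delta^\phi$ is analytic on the whole cone of positive forms.

### 7.2. The boundary of the limit cone

The restriction to $\operatorname{int}\mathcal L$ in Theorem 1 is necessary, even for strict concavity and even for Anosov groups.

Define three representations of the free group $\langle a,b\rangle$ into $\mathrm{SL}_2(\mathbb R)$, with $a$ and $b$ hyperbolic, as follows.

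* Under $\rho_1$, the translation lengths are $10,10$ and the axes cross at a right angle at the base point.
* Under $\rho_2$, the lengths are $10,10$ and the axes are disjoint, at distance $10$.
* Under $\rho_3$, the lengths are $10,20$ and the axes cross at a right angle.

Consider a broken geodesic in $\mathbb H^2$ with right angles and segments of length at least $10$. The distance between its endpoints is at least its length minus $2$ for each corner. So all three representations are convex cocompact. For a reduced word of length $n$ with $k$ syllables, the displacements under $\rho_1$ and $\rho_2$ satisfy
$$d_1\le10n,\qquad d_2\ge10n+6k-O(1).$$
The three marked length spectra are pairwise different. Hence $(\rho_1,\rho_2,\rho_3)$ has Zariski dense, $\Delta$-Anosov image.

Let $v\neq0$ satisfy $v_1=v_2$, and let $\epsilon>0$. Words whose Cartan projection lies in a thin enough cone about $v$ have $k\le\epsilon n+O(1)$. The exponential growth rate of such words tends to $0$ with $\epsilon$, so $\psi(v)\le0$.

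The words $a^mb^n$ show that the cone spanned by $(1,1,1)$ and $(1,1,2)$ lies in $\mathcal L$, where $\psi\ge0$. So $\psi$ vanishes on this two-dimensional cone in $\partial\mathcal L$. In particular, the strict concavity in [KOZ, Theorem 1.1] should be read as excluding segments contained in $\partial\mathcal L$.
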